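\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{result}{Result}

\begin{document}

\title{\bf Black Hole Formation from Higher Dimensional Inhomogeneous Dust in \emph{f(R)} Gravity with Non-constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the collapse of an $(n+2)$-dimensional inhomogeneous dust star, $n\geq2$, in metric $f(R)$ gravity without assuming that the scalar curvature is constant. The function $f$ is only required to satisfy $f_R>0$ and $f_{RR}>0$ at a vacuum curvature $R_0\geq 0$. When the star is large compared with the Compton length of the scalar mode, we prove that every regular stage of a Lema\^itre--Tolman--Bondi collapse is accompanied by smooth solutions of the full fourth order equations. These depend on four free functions and obey all the junction conditions. For $R_0=0$, if the surface is trapped before the first singularity, the solutions form black holes with a regular event horizon and a complete future null infinity. Every smooth untrapped density profile of compact support, however dilute, occurs for a suitable initial velocity. We also find the leading correction to marginally bound collapse, with an error bound. For a density which decreases outwards, it speeds up the collapse of every shell.
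\end{abstract}

\section{Introduction}

Metric $f(R)$ gravity is among the simplest extensions of General Relativity (GR), and it is widely used in models of inflation and dark energy \cite{SF,DT,Star}. It has one additional scalar mode, the scalaron, which is free of the ghost and Dolgov--Kawasaki instabilities when $f_R>0$ and $f_{RR}>0$ \cite{SF,DK}. A basic question for such a theory is whether a star can collapse to a black hole. In GR, Oppenheimer and Snyder \cite{OS} answered it for homogeneous dust. The Lema\^itre--Tolman--Bondi (LTB) solutions cover inhomogeneous dust, for which naked singularities can also occur \cite{Chr}.

Sharif and Kausar \cite{SK} studied LTB collapse in $f(R)$ gravity under the assumption of constant scalar curvature. Abbas et al.\ \cite{AKAZ} carried this analysis to $n+2$ dimensions. They concluded that the horizons form before the singularity and that $f(R_0)$ slows the collapse. The assumption removes the scalaron, however, and we shall see that it leaves no room for a dust star.

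Without this assumption, the main obstacle has been the exterior of the star. Deruelle et al.\ \cite{DSS} and Senovilla \cite{Sen} showed that $R$ and its normal derivative must be continuous at the surface, which excludes the Oppenheimer--Snyder model. Goswami et al.\ \cite{GNMG} found further restrictions on collapsing stars. Casado-Turri\'on et al.\ \cite{CDD} proved that a uniform dust star cannot be matched to any static or constant curvature exterior. More recently, Chakrabarti et al.\ \cite{CGGS} excluded a class of generalized Vaidya exteriors.

There are also positive results. Cembranos et al.\ \cite{CCM} studied homogeneous interiors. For such interiors, Buoninfante et al.\ \cite{BDKS} and Nashed and Eid \cite{NE} found that an $R^2$ term makes the collapse faster. Guo and collaborators \cite{GWF,GJ} obtained black holes numerically from scalar field collapse. LeFloch and Ma \cite{LM} proved that $f(R)$ solutions converge to GR solutions as the scalaron mass tends to infinity. Their theorem concerns scalar field matter and small data near Minkowski spacetime in four dimensions, where no collapse occurs. Within GR, Yu \cite{Yu} proved that a massive scalar field can form trapped surfaces in the domain of dependence of a homogeneous core. Andr\'easson and Rein \cite{AR} obtained trapped surfaces for a collisionless gas by comparison with dust. We know of no earlier proof, in any dimension, that a dust star surrounded by vacuum forms a black hole in a theory with $f_{RR}>0$.

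In this paper we give such a proof in every dimension $n+2\geq4$. We make no ansatz for the exterior, and instead evolve the star and its surroundings together. The first step is a form of the equations which is regular at the centre, loses no derivatives, and has an energy estimate independent of the scalaron mass. It follows the theory of singular limits of Klainerman and Majda \cite{KM}. Reall and Warnick \cite{RW} treated heavy fields in a similar spirit, and the deviation from the GR trace relation is also a basic variable in \cite{LM}. The second step is an estimate of the exterior for all time, again uniform in the mass. It uses the monotonicity of the mass function as in Dafermos \cite{Daf} and Dafermos and Holzegel \cite{DH}, and the red-shift as in \cite{DR,HS}.

The paper is arranged as follows. Section 2 contains the field equations and the matching conditions. In section 3 the solutions are constructed and their rate of collapse is computed. Section 4 deals with the apparent and event horizons. The last section summarizes the results and their limits.

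\section{LTB Metric and Field Equations in $f(R)$ Gravity}

We use the signature $(-,+,\dots,+)$ and absorb the coupling constant into the matter variables. Both inside and outside the star the metric is written as
\begin{equation}\label{metric}
g=-dt^2+A^2dr^2+Y^2d\Omega^2 ,
\end{equation}
where $A$ and $Y$ depend on $(t,r)$, and $d\Omega^2$ is the metric of the unit $n$-sphere. A dot and a prime denote $\partial_t$ and $\partial_r$. With $F=f_R$, the field equations are
\begin{equation}\label{field}
FR_{\mu\nu}-\tfrac12 fg_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F=T_{\mu\nu}.
\end{equation}
For a perfect fluid at rest in these coordinates, the conservation laws give
\[
p'=0,\qquad \dot\rho+(\rho+p)\Big(\frac{\dot A}{A}+n\frac{\dot Y}{Y}\Big)=0 .
\]
The pressure vanishes at the surface of a star in vacuum, and hence everywhere. Dust is therefore the general perfect fluid star of the form (\ref{metric}), and
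\begin{equation}\label{dust}
T=\rho\,dt^2,\qquad \rho AY^n=\sigma(r)\,r^n
\end{equation}
for some function $\sigma$. The trace of Eq.~(\ref{field}) is
\begin{equation}\label{trace}
(n+1)\Box F=\frac{n+2}{2}f-FR-\rho .
\end{equation}
If $R$ is constant, then so is $\rho$, which must vanish since it vanishes outside. Likewise, the constant $\rho$ and $p$ used in \cite{AKAZ} force $\rho+p=0$ wherever the fluid contracts. A collapsing star of the form (\ref{metric}) thus requires a non-constant $R$.

Let $f$ be smooth near a vacuum value $R_0\geq0$, so that $2F(R_0)R_0=(n+2)f(R_0)$, and let $F(R_0)>0$ and $f_{RR}(R_0)>0$. Rescaling $f$ and $\rho$, we take $F(R_0)=1$. The theory contains the length $\ell$ given by $\ell^2=2(n+1)f_{RR}(R_0)/n$, which for $R_0=0$ is the Compton length of the scalaron. We measure lengths in units of a scale $L$ characteristic of the star, and put
\[
\epsilon=\ell/L,\qquad c=n(n+1),\qquad \Lambda=\frac{nR_0}{2(n+2)} .
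\]
In these units
\begin{equation}\label{f}
f(R)=R-2\Lambda+\epsilon^{-2}q\big(\epsilon^2(R-R_0)\big),\qquad
q(a)=\frac{n\,a^2}{4(n+1)}+O(a^3).
\end{equation}
We keep the smooth function $q$ and the number $\Lambda$ fixed and take $\epsilon$ small. For $R_0=0$ this means a sufficiently large star in one fixed theory, for example $f=R+\alpha R^2$ with any $\alpha>0$.

We shall also use the Einstein frame \cite{Mae}. Put
\[
F=e^{n\phi},\qquad \tilde g=e^{2\phi}g,\qquad \tilde\rho=e^{-(n+2)\phi}\rho,\qquad
U(\phi)=\tfrac12e^{-(n+2)\phi}(FR-f),
\]
where $R=R(\phi)$ is found by inverting $F(R)$ near $R_0$. If $\tilde u$ is the unit velocity of the dust for $\tilde g$, the equations become
\begin{align}
\tilde R_{\mu\nu}&=c\,\partial_\mu\phi\,\partial_\nu\phi+\tilde\rho\,\tilde u_\mu\tilde u_\nu+\frac{\tilde\rho+2U}{n}\,\tilde g_{\mu\nu},\label{E1}\\
c\,\tilde\Box\phi&=U_\phi-\tilde\rho .\label{E2}
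\end{align}
Here $\phi$ can be treated as an independent unknown. Indeed, Eq.~(\ref{E2}) is Eq.~(\ref{trace}) with $R=R(\phi)$, and given this equation, (\ref{E1}) and (\ref{field}) are equivalent component by component. Comparing the trace of (\ref{field}) with (\ref{trace}) then shows that $R(\phi)$ is the scalar curvature of $g$.

Equation (\ref{E1}) says that $\tilde G_{\mu\nu}=\tilde T_{\mu\nu}$, where
\[
\tilde T_{\mu\nu}=c\,\partial_\mu\phi\,\partial_\nu\phi-\Big(\frac c2|\tilde\nabla\phi|^2+U\Big)\tilde g_{\mu\nu}+\tilde\rho\,\tilde u_\mu\tilde u_\nu .
\]
The scalar part has divergence $-\tilde\rho\,\partial_\nu\phi$ by (\ref{E2}), and the dust part has divergence $\tilde\rho\,\partial_\nu\phi$ by (\ref{dust}). These two equations alone therefore imply that $\tilde T_{\mu\nu}$ is conserved.

The areal radius $y$ of $\tilde g$, its derivatives along the unit vectors, and the Misner--Sharp mass $m$ \cite{MS} are given by
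\begin{equation}\label{mass}
y=e^\phi Y,\qquad V=e^{-\phi}\dot y,\qquad w=\frac{e^{-\phi}y'}{A},\qquad
h:=1-\frac{2m}{y^{n-1}}=w^2-V^2 .
\end{equation}
In terms of orthonormal components one has the identities
\begin{equation}\label{dm}
m'=\frac{e^\phi Ay^n}{n}\big(\tilde G_{00}w-\tilde G_{01}V\big),\qquad
\dot m=\frac{e^\phi y^n}{n}\big(\tilde G_{01}w-\tilde G_{11}V\big).
\end{equation}

The surface $\Sigma$ of the star is $r=r_\Sigma$. Matching in $f(R)$ gravity requires the continuity across $\Sigma$ of the first and second fundamental forms, of $R$, and of the normal derivative of $R$ \cite{DSS,Sen}. Our density tends smoothly to zero at $\Sigma$ and our metric will be smooth across it, so all four conditions will hold. We regard radial functions as functions of $x\in\mathbb R^{n+1}$ with $r=|x|$, and smooth always means smooth in $(t,x)$.

Barred quantities refer to an LTB solution of GR,
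\begin{equation}\label{LTB}
\dot{\bar Y}^2=W^2-1+\frac{2\bar m}{\bar Y^{n-1}}+\frac{2\Lambda}{c}\bar Y^2,\qquad
\bar A=\frac{\bar Y'}{W},\qquad \bar\rho=\frac{n\bar m'}{\bar Y^n\bar Y'},
\end{equation}
where $W=W(r)$, $\bar m=\bar m(r)$ and $\bar Y(0,r)=r$. We call it a \emph{reference solution} on $[0,T]$ if, for some $r_1>r_\Sigma$:
\begin{enumerate}
\item It is smooth on $[0,T]\times\mathbb B$, where $\mathbb B=\{r\leq r_1+1\}$, and $\bar Y/r$, $\bar Y'$ and $W$ are positive there.
\item The density $\bar\rho$ is non-negative and vanishes for $r\geq r_\Sigma$. We write $\bar M=\bar m(r_\Sigma)$.
\item The outgoing light ray from $(0,r_\Sigma)$ stays in $r<r_1$ for $t\leq T$.
\end{enumerate}
The last condition only asks that the coordinates cover enough of the vacuum region. Neither $T$ nor the inhomogeneity is assumed to be small.

\section{Solution}

We first reduce the field equations to a first order system. Define
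\begin{equation}\label{vars}
z=\frac yr,\qquad J=Az^n,\qquad B=\frac{A^2}{J}=\frac{J}{z^{2n}},\qquad K=\frac{\dot J}{J},\qquad H=\frac{\dot y}{y},
\end{equation}
so that $\dot A/A=K-nH$, $\dot Y/Y=H-\dot\phi$ and $\rho=F\sigma/J$. The definition of $w$ becomes
\begin{equation}\label{con}
y^ny'=e^\phi wJr^n .
\end{equation}
The $tr$ component of Eq.~(\ref{E1}) is
\begin{equation}\label{tr}
\dot y'-\phi'\dot y-\Big(\dot\phi+\frac{\dot A}{A}\Big)y'=-(n+1)y\dot\phi\phi' .
\end{equation}
In view of (\ref{con}), this is equivalent to
\begin{equation}\label{mom}
\big(e^{-\phi}y^{n+1}H\big)'=r^n\Big[wJ(K+\dot\phi)-(n+1)e^{-\phi}z^{n+1}\dot\phi\;x\cdot\nabla\phi\Big].
\end{equation}
From here on, $\nabla$ and $\mathrm{div}$ are the Euclidean operators. We introduce the average over a ball,
\[
\mathcal A[k](x)=(n+1)\int_0^1a^nk(ax)\,da ,
\]
and integrate (\ref{mom}) from the centre to get
\begin{equation}\label{H}
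H=\frac{e^\phi}{(n+1)z^{n+1}}\,\mathcal A\Big[wJ(K+\dot\phi)-(n+1)e^{-\phi}z^{n+1}\dot\phi\;x\cdot\nabla\phi\Big].
\end{equation}
We use this formula in place of the evolution equation for $H$. The latter contains $\phi'/r$ and would lose a derivative at the centre.

Next, $R_{tt}=-\ddot A/A-n\ddot Y/Y$. The $tt$ component of (\ref{field}), with $\Box F$ eliminated by (\ref{trace}), is therefore
\begin{equation}\label{tt}
\dot K=-(K-nH)^2-n(H-\dot\phi)^2-n^2\dot\phi^2-\frac{n\rho-FR+f/2}{(n+1)F}.
\end{equation}
The wave operator in (\ref{trace}) has the divergence form
\[
\Box F=-\frac{nF}{J}\Big[\partial_t(J\dot\phi)-\mathrm{div}(B^{-1}\nabla\phi)\Big].
\]
Now put $\phi=\epsilon^2\psi$. Equation (\ref{f}) gives $R=R_0+2(n+1)\psi+O(\epsilon^2\psi^2)$ and
\[
\frac{FR-f/2}{(n+1)F}=\frac{2\Lambda}{n}+\psi+\epsilon^2S_1,\qquad
\frac{(n+2)f/2-FR}{cF}=\psi-\epsilon^2S_2 ,
\]
where $S_1$ and $S_2$ are smooth functions of $(\psi,\epsilon^2)$ which vanish at $\psi=0$. For the scalaron we use the variables
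\begin{equation}\label{xi}
\xi=\psi-\frac{\sigma}{cJ},\qquad \Pi=\epsilon\dot\psi,\qquad Q=\epsilon B^{-1}\nabla\psi .
\end{equation}
Equations (\ref{trace}), (\ref{tr}) and (\ref{tt}) then yield
\begin{align}
\partial_t\ln J&=K,\qquad \partial_t\ln z=H,\label{s1}\\
\dot w&=e^{-\phi}\frac{z^{n+1}}{J}\big(H-(n+1)\dot\phi\big)\,x\cdot\nabla\phi,\label{s2}\\
\dot K&=-(K-nH)^2-n(H-\dot\phi)^2-n^2\dot\phi^2-\frac{(n-1)\sigma}{nJ}+\frac{2\Lambda}{n}+\xi+\epsilon^2S_1,\label{s3}\\
\dot\xi&=\frac{\Pi}{\epsilon}+\frac{\sigma K}{cJ},\label{s4}\\
\dot\Pi&=-\frac{\xi}{\epsilon}+J^{-1}\mathrm{div}\,Q-K\Pi+\epsilon S_2,\label{s5}\\
\dot Q&=B^{-1}\nabla\Pi-(K-2nH)Q .\label{s6}
\end{align}
On the right hand sides and in (\ref{H}), the symbols $\psi$, $\phi$, $\dot\phi$ and $\nabla\phi$ stand for $\xi+\sigma/(cJ)$, $\epsilon^2\psi$, $\epsilon\Pi$ and $\epsilon BQ$. This is a closed system for $X=(\ln J,\ln z,w,K)$ and $(\xi,\Pi,Q)$. The reference solution gives a function $\bar X$, with $\bar w=W$, which obeys (\ref{H}) and (\ref{s1})--(\ref{s3}) with $\epsilon=0$, $\xi=0$ and $\sigma=\bar\sigma$. We write $\bar\psi=\bar\rho/c=\bar\sigma/(c\bar J)$.

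We now choose the initial data. Fix an integer $s>(n+3)/2$ and a constant $C_0$, and let $\|\cdot\|_k$ be the $L^2$ Sobolev norm of order $k$. At $t=0$ we set $Y=r$ and prescribe four smooth radial functions $\rho$, $H$, $\psi$ and $\dot\psi$ on $\mathbb B$. They are called \emph{admissible} if $\rho\geq0$, if $\rho$, $\psi$ and $\dot\psi$ vanish for $r\geq r_\Sigma$, and if
\begin{equation}\label{data}
\|\rho-\bar\rho\|_{s+2}+\|H-\bar H\|_{s+2}+\|\psi-\bar\psi\|_{s+2}+\epsilon\|\dot\psi\|_{s+2}\leq C_0\epsilon .
\end{equation}
An example is $(\bar\rho,\bar H,\bar\psi,0)$. Below, $C$ and the constants in $O(\cdot)$ depend on $n$, $s$, $q$, $\Lambda$, $C_0$ and the reference solution, but not on $\epsilon$ or the data.

The remaining data follow from the constraints. By (\ref{dm}), and given (\ref{tr}), the constraint $\tilde G_{00}=\tilde T_{00}$ is equivalent to
\begin{equation}\label{ham}
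m'=\frac{y^ny'}{n}\Big[\tilde\rho+U+\frac c2e^{-2\phi}\dot\phi^2+\frac c2\,\frac{w^2\phi'^2}{y'^2}\Big]-(n+1)e^{-\phi}y^nV\dot\phi\phi' .
\end{equation}
Here $y=e^\phi r$ and $V=rH$ are known, and $w^2=1+V^2-2m/y^{n-1}$. Thus (\ref{ham}) is a linear equation $m'+\beta'm=r^nD$, with
\[
\beta=(n+1)\int_0^r\frac{y\phi'^2}{y'}\,dr=O(\epsilon^4),\qquad D=\frac{\bar\rho+\Lambda}{n}+O(\epsilon)
\]
in the norm of order $s+1$. Its regular solution is
\[
m=\frac{r^{n+1}}{n+1}\,e^{-\beta}\mathcal A[e^\beta D].
\]
The operator $\mathcal A$ is bounded on $L^\infty(\mathbb B)$ and in each Sobolev norm on $\mathbb B$, because $\|k(a\,\cdot)\|_j\leq a^{-(n+1)/2}\|k\|_j$ for $0<a\leq 1$ and $a^{(n-1)/2}$ is integrable. Hence $w=W+O(\epsilon)$ is smooth and positive, with $w=1$ at the centre. Finally $J$, $K$, $\sigma$ and $(\xi,\Pi,Q)$ are read off from (\ref{con}), (\ref{mom}), (\ref{dust}) and (\ref{xi}). It follows that $\|\sigma-\bar\sigma\|_s\leq C\epsilon$, and that
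\[
Z=(\hat X,\xi,\hat\Pi,Q),\qquad \hat X=X-\bar X,\qquad \hat\Pi=\Pi-\epsilon\,\partial_t\bar\psi,
\]
satisfies $\|Z(0)\|_s\leq C\epsilon$.

To evolve these data, we subtract the reference equations and use $\partial_t\bar\psi=-\bar\sigma\bar K/(c\bar J)$. The system becomes
\begin{equation}\label{Z}
\begin{aligned}
\partial_t\hat X&=G_0, &\qquad \partial_t\xi&=\epsilon^{-1}\hat\Pi+G_1,\\
\partial_t\hat\Pi&=-\epsilon^{-1}\xi+J^{-1}\mathrm{div}\,Q+G_2, & \partial_tQ&=B^{-1}\nabla\hat\Pi+G_3 .
\end{aligned}
\end{equation}
Here $G_0$ is the difference between the right hand sides of (\ref{s1})--(\ref{s3}) and their reference values, and
\begin{gather*}
G_1=\frac1c\Big(\frac{\sigma K}{J}-\frac{\bar\sigma\bar K}{\bar J}\Big),\qquad
G_2=-K\Pi+\epsilon S_2-\epsilon\,\partial_t^2\bar\psi,\\
G_3=-(K-2nH)Q+\epsilon B^{-1}\nabla\partial_t\bar\psi .
\end{gather*}
The $G_i$ contain no derivatives of $Z$ and no negative powers of $\epsilon$. They are built from smooth functions and $\mathcal A$, and they vanish when $Z$, $\sigma-\bar\sigma$ and $\epsilon$ vanish. The product and composition rules in Sobolev spaces therefore give
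\begin{equation}\label{G}
\|G_i\|_s\leq C\big(\|Z\|_s+\epsilon\big)\qquad\text{for }\|Z\|_s\leq1 .
\end{equation}
On the same set the $G_i$ are Lipschitz in $Z$, in the norms of order $0$ and $s$.

In order to work on $\mathbb R^{n+1}$, we extend $\bar X$ to a smooth radial function of compact support. We multiply the $G_i$ and $Z(0)$ by a radial cutoff which is supported in the interior of $\mathbb B$ and equals one for $r\leq r_1$. Since $\mathcal A$ only samples smaller radii, the equations are unchanged for $r\leq r_1$.

For fixed $\epsilon$, (\ref{Z}) is then a quasilinear hyperbolic system with symmetrizer $\mathrm{diag}(1,J,J,B)$. For $s>(n+1)/2+1$, such a system with a source having the above properties has a unique local solution, which continues as long as $\|Z\|_s$ stays below $1$; see \cite{Kato} and \cite[Ch.~2]{Maj}. The iteration which proves this uses only the stated bounds on the source, so the presence of $\mathcal A$ makes no difference. By uniqueness, the solution is spherically symmetric.

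Consider the energy
\[
E=\sum_{|\gamma|\leq s}\int\Big(|\partial^\gamma\hat X|^2+J|\partial^\gamma\xi|^2+J|\partial^\gamma\hat\Pi|^2+B|\partial^\gamma Q|^2\Big)dx ,
\]
which is uniformly equivalent to $\|Z\|_s^2$ while $\|Z\|_s\leq1$. The terms of order $\epsilon^{-1}$ in (\ref{Z}) have constant coefficients, so they commute with $\partial^\gamma$. They cancel exactly in $\dot E$, because $\xi$ and $\hat\Pi$ carry the same weight. This is the reason for using the proper time of the dust. The terms with $s+1$ derivatives add up to $2\int\mathrm{div}(\partial^\gamma\hat\Pi\,\partial^\gamma Q)\,dx=0$. The commutators obey
\[
\big\|[\partial^\gamma,J^{-1}]\,\mathrm{div}\,Q\big\|_0+\big\|[\partial^\gamma,B^{-1}]\nabla\hat\Pi\big\|_0\leq C\|Z\|_s ,
\]
and $\dot J$ and $\dot B$ are bounded by the first equation of (\ref{Z}). Together with (\ref{G}), this gives
\begin{equation}\label{gron}
\dot E\leq C(E+\epsilon^2),\qquad\text{and hence}\qquad \|Z(t)\|_s\leq C\epsilon\quad(0\leq t\leq T).
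\end{equation}
For small $\epsilon$ the norm cannot reach $1$, so the solution exists on all of $[0,T]$. At higher orders the same estimate is linear in the highest norm, so the solution is smooth.

We must still check that all the field equations hold for $r\leq r_1$. Equation (\ref{s4}) gives $\epsilon\dot\psi=\Pi$, and then (\ref{s1}) and (\ref{s6}) give $\partial_t(BQ-\epsilon\nabla\psi)=0$. Thus the symbols $\dot\phi$ and $\nabla\phi$ are the true derivatives of $\phi$. Equation (\ref{H}) implies (\ref{mom}). From (\ref{mom}), (\ref{s1}) and (\ref{s2}) we find
\[
\partial_t(y^ny')=(y^{n+1}H)'=\partial_t\big(e^\phi wJr^n\big),
\]
so (\ref{con}) is preserved. Define $A=J/z^n$, $Y=e^{-\phi}rz$ and $\rho=F\sigma/J$. By (\ref{s2}), $w=1$ at the centre for all $t$. Then (\ref{con}) gives $A=Y/r$ there, and the metric is smooth at $r=0$. We now have (\ref{dust}), (\ref{E2}), and the $tt$ and $tr$ components of (\ref{E1}).

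The tensor $\tilde G_{\mu\nu}-\tilde T_{\mu\nu}$ is therefore conserved and diagonal. Let $\Xi_0$, $\Xi_1$ and $\Xi_2$ be its temporal, radial and angular orthonormal components. The $tt$ equation says that $(n-1)\Xi_0+\Xi_1+n\Xi_2=0$. With this relation, the two conservation laws read
\begin{gather*}
\dot\Xi_0+(\dot\phi+K-nH)(\Xi_0+\Xi_1)+nH(\Xi_0+\Xi_2)=0,\\
\big(e^\phi y^{n+1}\Xi_1\big)'=-e^\phi y^n\big(y\phi'+(n-1)y'\big)\Xi_0 .
\end{gather*}
Integrating the second from the centre gives $\max|\Xi_1|\leq C\max|\Xi_0|$ on each slice. Since $\Xi_0=0$ initially, the first equation and Gronwall's inequality show that all three components vanish.

For $r\geq r_\Sigma$ we have $\sigma=\bar\sigma=0$. There $(\xi,\Pi,Q)$ obeys a homogeneous symmetric hyperbolic system with speeds $0$ and $\pm1/A$, and with zero data. Hence $\phi=0$ on and outside the outgoing light cone $\mathcal C$ of the sphere $(0,r_\Sigma)$. For small $\epsilon$ this cone stays in $r<r_1$ up to time $T$. By Birkhoff's theorem, the metric outside $\mathcal C$ is the Schwarzschild--Tangherlini metric \cite{Tan} with cosmological constant $\Lambda$ and mass parameter $M=\bar M+O(\epsilon)$. We continue it outwards as that metric. Translating (\ref{gron}) back to the original variables, we have proved the following.

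\begin{result}\label{R1}
Let $n\geq2$, let $f$ have the form (\ref{f}), and fix a reference solution on $[0,T]$ and a constant $C_0$. For all sufficiently small $\epsilon$, every admissible data set generates a smooth dust solution of (\ref{field}) on $0\leq t\leq T$, $r\leq r_1$. Uniformly in this region,
\begin{gather}
|A-\bar A|+\frac{|Y-\bar Y|}{r}+|\dot Y-\dot{\bar Y}|+\Big|\frac{Y'}{A}-W\Big|+|\rho-\bar\rho|+\Big|R-R_0-\frac{2\bar\rho}{n}\Big|\leq C\epsilon,\label{close}\\
|\phi-\epsilon^2\bar\psi|+|\phi'-\epsilon^2\bar\psi'|\leq C\epsilon^3,\qquad |\dot\phi|\leq C\epsilon^2 .\label{phi}
\end{gather}
All the junction conditions hold at $\Sigma$, and $R=R_0$ outside $\mathcal C$.
\end{result}

The bounds (\ref{phi}) are accurate enough to give the first correction to the rate of collapse. Take $\Lambda=0$ and the marginally bound case $W=1$, with a nonzero initial density which is non-increasing in $r$. On a shell where $\bar\rho>0$, the collapsing solution of (\ref{LTB}) is
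\begin{equation}\label{marg}
\bar Y^{n+1}=\frac{(n+1)^2}{2}\,\bar m\,\tau^2,\qquad \bar\rho=\frac{2n}{(n+1)\,\tau\tau_*},
\end{equation}
where
\[
\tau=t_s-t,\qquad \tau_*=\tau+\frac{2\bar m\,t_s'}{\bar m'},\qquad t_s=\frac{2}{n+1}\Big(\frac{r^{n+1}}{2\bar m}\Big)^{1/2}.
\]
The mean density does not increase outwards, so $t_s'\geq0$ and $\tau_*\geq\tau$. Moreover $\bar Y=r(1-t/t_s)^{2/(n+1)}$ has $\bar Y'>0$ for $0\leq t<t_s(0)$, and $\bar Y'\geq1$ outside the star. This is therefore a reference solution for every $T<t_s(0)$. The function $(\tau\tau_*)'$ is linear in $t$. It is non-negative at $t=0$ by assumption, and it equals $t_s'\tau_*\geq0$ at $t=t_s$. Hence $\bar\rho'\leq0$ throughout the collapse.

We compare stars whose shells start with the same radius $Y$, the same mass $m$ and the same energy function $w$. That is, we take admissible data with
\begin{equation}\label{same}
m=\bar m+O(\epsilon^3),\qquad w=1+O(\epsilon^3)\qquad\text{at }t=0 .
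\end{equation}
Such data exist. One can choose
\[
\psi=\bar\psi,\qquad \dot\psi=0,\qquad V=-\Big(\frac{2\bar m}{y^{n-1}}\Big)^{1/2},\qquad \tilde\rho=\frac{\bar\rho\,r^n}{y^ny'}-U .
\]
This density is non-negative because $U=O(\epsilon^2\bar\rho^2)$, and (\ref{ham}) then gives (\ref{same}).

Fix a shell with $r>0$ and $\bar\rho>0$, and write $\phi_1=\epsilon^2\bar\rho/c$. For $\Lambda=0$, Eq.~(\ref{f}) gives
\begin{equation}\label{U}
U=\epsilon^{-2}U_0(\phi),\qquad U_0(\phi)=\frac c2\phi^2+O(\phi^3),
\end{equation}
where $U_0$ does not depend on $\epsilon$. By (\ref{phi}), $U=\frac12\phi_1\bar\rho+O(\epsilon^3)$, and (\ref{dm}) reduces to $\dot m=y^n\dot y\,U/n+O(\epsilon^4)$. Integrating this equation and (\ref{s2}), we get $m=\bar m+m_1+O(\epsilon^3)$ and $w=1+w_1+O(\epsilon^3)$, with
\begin{equation}\label{m1}
m_1=-\bar m\int_0^t\frac{\phi_1}{\tau_*}\,dt,\qquad w_1=\int_0^t\frac{\dot{\bar Y}\phi_1'}{\bar Y'}\,dt .
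\end{equation}
The radius obeys the exact equation $\dot y=-e^\phi(w^2-1+2m/y^{n-1})^{1/2}$. Its right hand side and initial value differ from those for $\bar Y$ by $O(\epsilon^2)$, so $y-\bar Y=O(\epsilon^2)$. Expanding, and using $\ddot{\bar Y}=-(n-1)\dot{\bar Y}^2/(2\bar Y)$, we obtain
\[
\partial_t\Big(\frac{y-\bar Y}{\dot{\bar Y}}\Big)=\phi_1+\frac{m_1}{2\bar m}+\frac{w_1}{\dot{\bar Y}^2}+O(\epsilon^3).
\]
The physical radius is $Y=y-\phi_1\bar Y+O(\epsilon^3)$. Also $-\phi_1\bar Y/\dot{\bar Y}=(n+1)\tau\phi_1/2$ and $\dot\phi_1=\phi_1(1/\tau+1/\tau_*)$. Since $Y=\bar Y$ initially, it follows that $Y=\bar Y+\dot{\bar Y}\Delta+O(\epsilon^3)$, where
\begin{equation}\label{Delta}
\Delta=\int_0^t\Big[\Big(1+\frac{(n+1)\tau}{2\tau_*}\Big)\phi_1+\frac{m_1}{2\bar m}+\frac{w_1}{\dot{\bar Y}^2}\Big]dt .
\end{equation}
We have $w_1\geq0$, because $\dot{\bar Y}<0$ and $\phi_1'\leq0$. The only negative term is $m_1/(2\bar m)$, and it is at least $-\phi_1/4$ because $\dot\phi_1\geq2\phi_1/\tau_*$. The integrand is thus at least $3\phi_1/4$. Since $\epsilon^2/c=2f_{RR}(0)/n^2$, we arrive at the second result.

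\begin{result}\label{R2}
Let $\Lambda=0$, let the reference solution be (\ref{marg}) with non-increasing density, and let the admissible data satisfy (\ref{same}). On each fixed shell with $r>0$ and $\bar\rho>0$, and for $0\leq t\leq T$,
\begin{equation}\label{faster}
Y=\bar Y-|\dot{\bar Y}|\,\Delta+O(\epsilon^3),\qquad
\Delta\geq\frac{3f_{RR}(0)}{2n^2}\int_0^t\bar\rho\,dt ,
\end{equation}
where $\Delta$, given by (\ref{Delta}), is of order $\epsilon^2$. To this order, the shell runs ahead of its GR counterpart by the proper time $\Delta$.
\end{result}

\section{Apparent and Event Horizons}

The two null expansions of a sphere have the signs of $\dot Y\pm Y'/A$. By (\ref{close}), every sphere which is strictly trapped or strictly untrapped in the reference solution keeps this character for small $\epsilon$. Moreover
\begin{equation}\label{AH}
g^{\mu\nu}Y_{,\mu}Y_{,\nu}=1-\frac{2\bar m}{\bar Y^{n-1}}-\frac{2\Lambda}{c}\bar Y^2+O(\epsilon).
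\end{equation}
On each slice there is therefore an apparent horizon within $O(\epsilon)$ of every simple zero, in $r<r_1$, of the leading term. For $\Lambda>0$ this applies to both the black hole and the cosmological horizon.

An apparent horizon does not by itself prove that a black hole forms. The star is surrounded by a dynamical scalaron, which might later become singular or leave the range in which $f_R$ and $f_{RR}$ are positive. We now exclude this for $\Lambda=0$. We assume that the reference solution satisfies
\begin{equation}\label{trap}
2\bar m(r)<r^{n-1}\quad\text{for all }r>0,\qquad \bar Y(T,r_\Sigma)^{n-1}<2\bar M .
\end{equation}
In words, it starts with no trapped spheres, and its surface is trapped at a time when it is still regular. Initially $|\dot{\bar Y}|<W$, and $\ddot{\bar Y}\leq0$, so
\begin{equation}\label{ingoing}
\dot{\bar Y}-W\leq-1/C\qquad\text{on }[0,T]\times\mathbb B .
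\end{equation}
For small $\epsilon$, the $f(R)$ solution therefore has no trapped or anti-trapped spheres at $t=0$, while the sphere $(T,r_\Sigma)$ is future trapped for both $g$ and $\tilde g$. Outside the star the initial slice lies in the static Schwarzschild--Tangherlini region, and we continue it there to an asymptotically flat end.

There are many reference solutions which satisfy (\ref{trap}). For the solutions (\ref{marg}) with an untrapped initial slice, a suitable $T$ exists precisely when
\[
t_s(r_\Sigma)-t_s(0)<\frac{2}{n+1}(2\bar M)^{1/(n-1)} .
\]
This holds at any initial compactness if the mean density is close enough to the central density.

If the initial velocity is free, no such closeness is needed. Take any smooth, nonzero initial density $\bar\rho\geq0$ which vanishes for $r\geq r_\Sigma$ and obeys the first condition in (\ref{trap}). Take any $T>0$, and any $\theta\in(0,1)$ with $(\theta r_\Sigma)^{n-1}<2\bar M$. Put $\mu=\bar m/r^{n+1}$, and for each $r$ let $\bar z$ minimize the strictly convex functional
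\[
\int_0^T\Big(\tfrac12\dot{\bar z}^2+\mu\,\bar z^{\,1-n}\Big)dt,\qquad \bar z(0)=1,\quad \bar z(T)=\theta .
\]
Replacing $\bar z$ by $\max(\bar z,\theta)$ does not increase the functional, so there is a unique minimizer, and $\bar z\geq\theta$. It solves $\ddot{\bar z}=-(n-1)\mu\bar z^{-n}$. It depends smoothly on $\mu$, since the linearized Dirichlet problem is positive definite. Then $\bar Y=r\bar z$ solves (\ref{LTB}), and $W^2>0$ by (\ref{trap}). Differentiation in $r$ gives
\[
-\partial_t^2\bar Y'+\frac{n(n-1)\bar m}{\bar Y^{n+1}}\,\bar Y'=\frac{(n-1)\bar m'}{\bar Y^n}\geq0,\qquad \bar Y'|_{t=0}=1,\quad \bar Y'|_{t=T}=\theta ,
\]
so $\bar Y'>0$ by the maximum principle. Along an outgoing ray $d\bar Y/dt=\dot{\bar Y}+W\leq C(1+\bar Y)$, so a finite $r_1$ exists. We thus have a reference solution with the given density which satisfies (\ref{trap}).

We turn to the late time exterior. Follow the ingoing light ray through $(T,r_\Sigma)$ backwards until it meets $\mathcal C$, and call this segment $\Gamma$. It lies in the vacuum part of the region covered by Result \ref{R1}. Introduce double null coordinates,
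\[
\tilde g=-N^2du\,dv+y^2d\Omega^2 ,
\]
in which $\mathcal C$ is $u=u_0$, $\Gamma$ is $v=v_0$, and the trapped sphere $(T,r_\Sigma)$ is $(u_1,v_0)$. Put
\[
\nu=\partial_uy,\qquad \lambda=\partial_vy,\qquad b=-\frac{N^2}{2\nu},\qquad \zeta=\frac{\partial_u\phi}{\nu},\qquad k=\frac{(n-1)m}{y^n}-\frac{yU}{n},
\]
so that $\lambda=bh/2$. By the Raychaudhuri equations, $\nu/N^2$ is non-increasing in $u$ and $\lambda/N^2$ is non-increasing in $v$. In particular $\nu$, which is negative on $\mathcal C$, is negative everywhere. The vacuum equations (\ref{E1}) and (\ref{E2}) give
\begin{align}
\partial_um&=\nu y^n\Big[\frac{n+1}{2}h\zeta^2+\frac Un\Big],\qquad
\partial_vm=y^n\Big[(n+1)\frac{(\partial_v\phi)^2}{b}+\frac{\lambda U}{n}\Big],\label{n1}\\
\partial_u\ln b&=(n+1)y\nu\zeta^2,\qquad \partial_v\nu=bk\nu,\label{n2}\\
\partial_v\zeta&=-b\Big(k+\frac{nh}{4y}\Big)\zeta-\frac{n}{2y}\partial_v\phi+\frac{bU_\phi}{2c},\label{n3}\\
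\partial_u\big(y^{n/2}\partial_v\phi\big)&=y^{n/2}\nu b\Big(\frac{U_\phi}{2c}-\frac{nh\zeta}{4y}\Big).\label{n4}
\end{align}
The last two are forms of the wave equation. The remaining equation expresses $\partial_u\partial_v\ln N$ as a smooth function of $y$, $N$, $\phi$ and the first derivatives of $y$ and $\phi$.

On $\mathcal C$ we have $\phi=0$ and $m=M$. We normalize $v$ by $b=1$ there, so that $v$ ranges over $[v_0,\infty)$ and $y\to\infty$. On $\Gamma$ we have $\bar\psi=0$, so (\ref{phi}), (\ref{ingoing}) and (\ref{n1}) give
\begin{equation}\label{Gamma}
|\phi|\leq C\epsilon^3,\qquad |\zeta|\leq C\epsilon^2,\qquad |m-M|\leq C\epsilon^4\qquad\text{on }\Gamma .
\end{equation}
By (\ref{U}), on a fixed interval around $\phi=0$,
\begin{equation}\label{Ub}
\frac{c\phi^2}{4\epsilon^2}\leq U\leq\frac{c\phi^2}{\epsilon^2},\qquad |U_\phi|\leq\frac{2c|\phi|}{\epsilon^2}.
\end{equation}
We redefine $U_0$ outside this interval so that (\ref{Ub}) holds for all $\phi$. The estimates below show that the redefined part is never reached.

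Let $\mathcal D\subset[u_0,u_1]\times[v_0,\infty)$ be the maximal development of the data on $\mathcal C$ and $\Gamma$. It is relatively open. With each point $P=(u,v)$ it contains the rectangle $\mathcal R_P=[u_0,u]\times[v_0,v]$. By uniqueness, the solution agrees with that of Result \ref{R1} where the two overlap. Set
\[
y_+=(2M)^{1/(n-1)},\qquad y_1=(4M)^{1/(n-1)} .
\]
The argument has four steps.

\medskip\noindent
(1) \emph{Uniform bounds.} Suppose that $P\in\mathcal D$ and that $h\geq0$ on $\mathcal R_P$. We claim that on $\mathcal R_P$, with constants independent of $P$,
\begin{equation}\label{apriori}
M-C\epsilon^4\leq m\leq M,\qquad |\phi|\leq C\epsilon^2,\qquad 1-C\epsilon^2\leq b\leq1 .
\end{equation}
By (\ref{n1}), $\partial_um\leq0\leq\partial_vm$. With (\ref{Gamma}), this proves the first bound. It follows that $h\leq1$, that $y\geq y_+-C\epsilon^4$, and that $h\geq1/2$ where $y\geq y_1$. Integrating (\ref{n1}) along any ingoing or outgoing segment in $\mathcal R_P$, we get respectively
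\begin{equation}\label{flux}
\int y^n\big(h\zeta^2+\epsilon^{-2}\phi^2\big)|dy|\leq C\epsilon^4,\qquad
\int y^n\frac{(\partial_v\phi)^2}{b}\,dv\leq C\epsilon^4 .
\end{equation}
Where $y\geq y_1$, integration inwards from $\mathcal C$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{far}
\phi^2\leq2\int|\phi\zeta|\,|dy|\leq C\epsilon^5 .
\end{equation}

Where $y\leq y_1$ the factor $h$ may vanish, and we use the red-shift instead. Let $\Phi$ be the maximum of $|\phi|$ on $\mathcal R_P$, and suppose for the moment that $\Phi\leq\epsilon^{3/2}$. Then $U\leq c\epsilon$. Since $n\geq2$ and $0\leq h\leq1$, for $y\leq y_1$ and small $\epsilon$ we have
\[
k+\frac{nh}{4y}=\frac{2(n-1)(1-h)+nh}{4y}-\frac{yU}{n}\geq\frac{n}{8y_1}=:k_0 .
\]
Since $\lambda\geq0$, an outgoing ray which ends in $y\leq y_1$ has been in that region ever since it left $\Gamma$. We integrate (\ref{n3}) along it in the variable $\vartheta=\int_{v_0}^v b\,dv$ and obtain
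\[
|\zeta|\leq C\epsilon^2+C\int_0^\vartheta e^{-k_0(\vartheta-\vartheta_1)}\Big(\frac{|\partial_v\phi|}{b}+\frac{\Phi}{\epsilon^2}\Big)d\vartheta_1 .
\]
The Cauchy--Schwarz inequality and the second bound in (\ref{flux}) then give
\begin{equation}\label{zeta}
|\zeta|\leq C\epsilon^2+C\epsilon^{-2}\Phi\qquad(y\leq y_1).
\end{equation}
The large scalaron mass costs a factor $\epsilon^{-2}$ here. It also gains a factor $\epsilon^2$ in (\ref{flux}), where $\int\phi^2|dy|\leq C\epsilon^6$. To combine the two, we integrate $d(\phi^3)=3\phi^2\zeta\,dy$ along an ingoing ray, starting from $y=y_1$, or from $\mathcal C$ if $y<y_1$ there. With (\ref{far}), this yields
\[
\Phi^3\leq C\epsilon^{15/2}+C\epsilon^6\big(\epsilon^2+\epsilon^{-2}\Phi\big),
\]
and so $\Phi\leq C\epsilon^2$. For small $\epsilon$ this improves the provisional bound $\Phi\leq\epsilon^{3/2}$, which holds on $\Gamma$. Increasing the $v$ coordinate of $P$ continuously from $v_0$, we conclude that $\Phi\leq C\epsilon^2$ always holds. By (\ref{zeta}), $|\zeta|\leq C$ for $y\leq y_1$.

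Finally, (\ref{n2}) gives $\ln(1/b)=(n+1)\int y\zeta^2|dy|$ along the ingoing ray from $\mathcal C$. The part of the ray with $h\geq\epsilon^2$ contributes at most $C\epsilon^2$, by (\ref{flux}). On the rest, $y_+-C\epsilon^4\leq y\leq y_++C\epsilon^2$ and $|\zeta|\leq C$, so its contribution is also at most $C\epsilon^2$. This proves (\ref{apriori}).

\medskip\noindent
(2) \emph{Continuation.} Suppose that $\mathcal R_P\setminus\{P\}$ lies in $\mathcal D$ and that $h\geq0$ on it. We claim that $P\in\mathcal D$. In this step the bounds may depend on $P$ and $\epsilon$.

By step (1), the functions $y$, $1/y$, $m$, $\phi$, $\ln b$ and $\lambda$ are bounded on $\mathcal R_P\setminus\{P\}$. Equation (\ref{n2}) bounds $\ln|\nu|$, and hence $\ln N$. Equations (\ref{n4}) and (\ref{flux}) bound $\partial_v\phi$, and then (\ref{n3}) bounds $\zeta$. Integrating the equation for $\partial_u\partial_v\ln N$ bounds the first derivatives of $\ln N$. Thus $\Psi=(\ln y,\ln N,\phi)$ is bounded in $C^1$.

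The function $\Psi$ obeys a semilinear system $\partial_u\partial_v\Psi=\mathcal G(\Psi,\partial\Psi)$, which propagates the Raychaudhuri equations. By Picard iteration, smooth data on the two past sides of a rectangle determine a unique smooth solution on it, provided that the sides are shorter than a number depending only on the $C^1$ norm of the data (cf.\ \cite{DR}). Applying this to a small rectangle around $P$ proves the claim.

\medskip\noindent
(3) \emph{The event horizon.} Call $u$ \emph{escaping} if $[u_0,u]\times[v_0,\infty)$ lies in $\mathcal D$, $h>0$ there, and $y(u,v)\to\infty$ as $v\to\infty$. Since $\nu<0$, the escaping values form an interval. It contains $u_0$. It does not contain values near $u_1$, because $h(u_1,v_0)<0$.

This interval is open at its upper end. If $u$ is escaping, choose $v_*$ with $y(u,v_*)>y_1$. By compactness there is $u_*>u$ such that $[u_0,u_*]\times[v_0,v_*]$ lies in $\mathcal D$, with $h>0$ on it and $y(u_*,v_*)>y_1$. Suppose that some point of $[u_0,u_*]\times[v_0,\infty)$ lies outside the open set $\mathcal D\cap\{h>0\}$, and take such a point $P$ with the least value of $u+v$. Then $P$ has $v>v_*$, and $P\in\mathcal D$ by step (2). Since $\lambda\geq0$ on $\mathcal R_P$, we have $y(P)>y_1$. Step (1) now gives $h(P)\geq1/2$, a contradiction. Finally $\lambda=bh/2\geq1/8$ on the ray $u_*$ for $v\geq v_*$, so $u_*$ is escaping.

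The escaping values therefore form an interval $[u_0,u_H)$ with $u_0<u_H<u_1$. The whole ray $u=u_H$ lies in $\mathcal D$, since otherwise step (2) would apply at its first point outside $\mathcal D$. By continuity $h\geq0$ on this ray, and so (\ref{apriori}) holds on $[u_0,u_H]\times[v_0,\infty)$.

Suppose that $y>y_+$ at some point of the ray $u_H$. From that point on, $h$ has a positive lower bound, because $m\leq M$ and $y$ does not decrease. Hence $y\to\infty$. Before that point $h>0$ as well, because $\lambda/N^2$ is non-increasing. Then $u_H$ would be escaping, which it is not. Therefore
\begin{equation}\label{hor}
y_+-C\epsilon^4\leq y(u_H,v)\leq y_+\qquad\text{for all }v\geq v_0 .
\end{equation}
In any further spherically symmetric development with $F>0$ and $\rho\geq0$, the Raychaudhuri equation keeps $\nu$ negative. Hence $y\leq y_+$ for $u\geq u_H$ and $v\geq v_0$, and no signal from there reaches infinity. The cone $u=u_H$, continued to the past through the region of Result \ref{R1}, is thus the event horizon. At time $T$ all the matter lies in $u\geq u_1$, behind this horizon.

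\medskip\noindent
(4) \emph{Completeness.} The affine parameters of $g$ and $\tilde g$ are comparable, since $\phi$ is bounded. On an escaping ray, $y$ is a concave function of the affine parameter of $\tilde g$ and tends to infinity, so the ray is future complete. On the horizon $k>0$, so $N^2=2b|\nu|$ is bounded below by (\ref{n2}). Hence the affine parameter $\int N^2dv$ diverges there too.

Along an ingoing ray, the affine parameter normalized by $y$ on $\mathcal C$ is $\int b\,|dy|$. The affine distance from $\mathcal C$ to the horizon is therefore at least $(1-C\epsilon^2)\big(y(u_0,v)-y_+\big)$, which tends to infinity with $v$. This is the completeness of future null infinity in the sense of \cite{Chr2,Daf}. The four steps prove our main result.

\begin{result}\label{R3}
Let $n\geq2$, and let $f$ be smooth near $R=0$ with $f(0)=0$, $f_R(0)>0$ and $f_{RR}(0)>0$. Fix a reference solution satisfying (\ref{trap}) and a constant $C_0$. For all sufficiently small $\epsilon=\ell/L$, every admissible data set has the following development.
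\begin{enumerate}
\item There are no trapped spheres initially. The surface of the star is trapped at time $T$, and the solution is smooth up to that time.
\item A black hole forms and contains all the matter. The solution is smooth everywhere on and outside its event horizon. The horizon is future complete, and future null infinity is complete.
\item Between $\mathcal C$ and the horizon, for all $v\geq v_0$,
\begin{equation}\label{final}
g=e^{-2\phi}\Big[-b^2\Big(1-\frac{2m}{y^{n-1}}\Big)dv^2+2b\,dv\,dy+y^2d\Omega^2\Big],
\end{equation}
with $\phi=O(\epsilon^2)$, $b=1+O(\epsilon^2)$ and $m=M+O(\epsilon^4)$, and $R$ is bounded. In this region the horizon has areal radius $(2M)^{1/(n-1)}+O(\epsilon^2)$, and the mass left outside it is $O(\epsilon^4)$.
\end{enumerate}
\end{result}

\section{Conclusion}

We have studied the collapse of an inhomogeneous dust star in $(n+2)$-dimensional metric $f(R)$ gravity, keeping the scalaron fully dynamical. Result \ref{R1} gives solutions of the fourth order equations near any regular stage of an LTB collapse, with or without a cosmological term. Result \ref{R3} shows that, in the asymptotically flat case, a sufficiently large star forms a black hole whenever its GR counterpart is trapped before the first singularity. This holds for every $f$ which obeys the two stability conditions at $R=0$, and it persists under all admissible changes of the four free functions. No singularity is visible from infinity, so weak cosmic censorship holds for these data.

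There is no conflict with the no-go theorems of \cite{Sen,CDD,CGGS}. Those concern a uniform star or a prescribed type of exterior. Here the density falls smoothly to zero, and the vacuum between the star and the cone $\mathcal C$ carries whatever scalaron field the evolution produces.

As for the rate of collapse, the reference solution obeys
\begin{equation}
\ddot{\bar Y}=-\frac{(n-1)\bar m}{\bar Y^n}+\frac{f(R_0)}{2(n+1)}\,\bar Y .
\end{equation}
The slowing attributed to $f(R_0)$ in \cite{SK,AKAZ} corresponds to the last term, which is just the cosmological constant of GR. The first effect of the nonlinearity of $f$ is given by (\ref{faster}), and in the setting of Result \ref{R2} it has the opposite sign. This extends the faster collapse found for homogeneous interiors in \cite{BDKS,NE} to inhomogeneous stars with a vacuum exterior, in every dimension and with a controlled error.

Some questions are left open. We have not computed how small $\epsilon$ must be, and the threshold depends on the reference solution. We have shown that the exterior scalaron remains small, but not that it decays. For $R_0>0$ our results cover finite times only. The final singularity inside the black hole depends on $f$ at large curvature, about which nothing was assumed. It would also be interesting to include pressure gradients, which require a metric more general than (\ref{metric}).

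\end{document}
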